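\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsfonts}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\P}{\mathbb{P}}
\def\E{{\mathbb E}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\K{{\Bbbk}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\SS{{\mathcal S}}
\def\Ap{{\operatorname{Ap}}}

\newtheorem{question}{Question}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{defn}{Definition}

\begin{document}

\title{The Betti Numbers of a Typical Numerical Semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the Betti numbers of the semigroup ring of a typical numerical semigroup of genus $g$. Kaplan and Singhal determined the typical embedding dimension $e$ and type, which give the length and the last rank of the minimal free resolution. We show that over any field, almost all numerical semigroups satisfy an asymptotic form of the minimal resolution conjecture. This gives an explicit formula for the Betti numbers, with a transition in homological degree $e/\phi$, where $\phi$ is the golden ratio. In characteristic zero, away from the transition, the multiplicity and embedding dimension determine each Betti number with relative error $(\log g)^{O(1)}/g$. Parallel results hold for semigroups ordered by Frobenius number.
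\end{abstract}

\maketitle

\section{Introduction}

A \emph{numerical semigroup} is a subset $S$ of the nonnegative integers $\N_0$ that contains $0$, is closed under addition, and omits only finitely many integers. The omitted integers are its \emph{gaps}. Their number is the \emph{genus} $g(S)$, and the largest one is the \emph{Frobenius number} $F(S)$. The least positive element of $S$ is its \emph{multiplicity} $m(S)$. We write $\A(S)$ for the minimal generating set and $e(S)=|\A(S)|$ for the \emph{embedding dimension}. The \emph{type} $t(S)$ counts the gaps $x$ such that $x+y\in S$ for all nonzero $y\in S$.

Write $\SS_g$ for the finite set of numerical semigroups of genus $g$, $N(g)$ for its size, and $\P_g$ for the uniform distribution on it. Put $\phi=\frac{1+\sqrt5}{2}$ and $\gamma=\phi/\sqrt5$. The statistical study of $\SS_g$ begins with a theorem of Zhai.

\begin{thm}\cite[Theorem 1]{Zhai}\label{thm:zhai}
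The ratio $N(g)/\phi^g$ tends to a positive constant as $g\to\infty$.
\end{thm}

Kaplan and Ye found the typical multiplicity, and Kaplan and Singhal found the typical embedding dimension and type.

\begin{thm}\cite[Proposition 16]{KY}, \cite[Theorem 4]{KS}\label{thm:KS}
With respect to $\P_g$, the ratios $m(S)/g$, $e(S)/g$ and $t(S)/g$ converge in probability to $\gamma$, $1/\sqrt5$ and $1-\gamma$, respectively.
\end{thm}

Singhal showed that the Frobenius number stays close to twice the multiplicity.

\begin{proposition}\cite[Theorem 8]{Singhal}\label{prop:singhal}
For every $\epsilon>0$ there is a $K$ such that $\P_g[|F(S)-2m(S)|>K]<\epsilon$ for all $g$.
\end{proposition}

The embedding dimension and the type describe the two ends of a larger object. Fix a field $\K$. The semigroup ring $\K[S]=\K[T^x: x\in S]$ is a quotient of the polynomial ring $R$ with one variable for each element of $\A(S)$. The \emph{Betti numbers}
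\[
\beta_i(S)=\dim_\K\operatorname{Tor}_i^R(\K[S],\K)
\]
are the ranks in its minimal free resolution. This resolution has length $e(S)-1$. The number $\beta_1(S)$ is the size of a minimal presentation of $S$, and $\beta_{e(S)-1}(S)=t(S)$.

The intermediate Betti numbers are much harder to compute. They are sums of dimensions of homology groups of simplicial complexes \cite{CM,BH}, and they can depend on $\K$. Formulas are known for special families, and there are many open problems about bounds; see \cite{Stamate,MS}. We ask what happens for most semigroups.

\begin{question}\label{question}
What are the Betti numbers of a random element of $\SS_g$?
\end{question}

\subsection{The Distribution of Betti Numbers of Numerical Semigroups in $\SS_g$}

When $S$ is understood we write $m$, $e$ and $F$ for its invariants, and we put
\[
r=e-1,\qquad s=m-e,\qquad u_i=i\binom{r+1}{i+1},\qquad v_i=s\binom{r}{i-1}.
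\]
For $1\le i\le r$, define
\[
\widehat\beta_i(S)=\max(u_i-v_i,0)+\max(v_{i+1}-u_{i+1},0).
\]
This number depends only on $m$ and $e$. To see where it comes from, suppose that $F<2m$. Then $\K[S]/(T^m)$ is a standard graded algebra with Hilbert function $(1,r,s)$. This Hilbert function forces $\beta_i\ge\widehat\beta_i$, with equality for all $i$ exactly when no two consecutive terms of its resolution have generators of the same degree. Lorenzini's \emph{minimal resolution conjecture} \cite{Lorenzini} predicts such an equality for general points in projective space. It is false in general \cite{EPSW}.

Monomial curves are very far from general. Nevertheless, almost all of them satisfy the prediction asymptotically, in every homological degree at once.

\begin{thm}\label{thm:main}
Let $\K$ be any field and let $\epsilon>0$. Then
\[
\lim_{g\to\infty}\P_g\left[\,|\beta_i(S)-\widehat\beta_i(S)|\le\epsilon g\binom ri\ \text{ for all }1\le i\le r\right]=1.
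\]
\end{thm}

This answers Question \ref{question} to first order. Define a continuous function on $[0,1]$ by
\[
\psi(x)=\frac1{\sqrt5}\cdot\begin{cases}\dfrac{1-\phi x}{1-x}&\text{if }x\le1/\phi,\\[2ex] \dfrac{\phi x-1}{x}&\text{if }x\ge1/\phi.\end{cases}
\]

\begin{corollary}\label{cor:explicit}
Let $\K$ be any field and let $\epsilon>0$. Then
\[
\lim_{g\to\infty}\P_g\left[\,\left|\frac{\beta_i(S)}{g\binom ri}-\frac{i}{i+1}\,\psi\!\left(\frac ir\right)\right|\le\epsilon\ \text{ for all }1\le i\le r\right]=1.
\]
\end{corollary}

The endpoint values $\psi(0)=1/\sqrt5$ and $\psi(1)=1-\gamma$ are the two constants found by Kaplan and Singhal. In between, $\psi$ vanishes only at $1/\phi$.

\begin{corollary}\label{cor:gauss}
Over any field, the following limits hold in probability with respect to $\P_g$.
\begin{enumerate}
\item The size of a minimal presentation satisfies $\beta_1(S)/g^2\to\frac1{10}$.
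\item The total rank of the resolution satisfies $\frac{1}{2^rg}\sum_i\beta_i(S)\to\frac{1}{\sqrt5\,\phi^2}$.
\item If $x\in\R$ is fixed and $i=\lfloor (r+x\sqrt r)/2\rfloor$, then $\beta_i(S)/\beta_{\lfloor r/2\rfloor}(S)\to\exp(-x^2/2)$.
\end{enumerate}
\end{corollary}

Part (3) is the Gaussian shape that Ein, Erman and Lazarsfeld found for random Betti tables and conjectured for very positive embeddings of varieties \cite{EEL}. Erman and Yang proved results of this kind for random flag complexes \cite{EY}.

In characteristic zero we can replace the error $\epsilon g$ by a power of $\log g$.

\begin{thm}\label{thm:sharp}
There are absolute constants $C,c>0$ such that the following statements hold when $\K$ has characteristic zero.
\begin{enumerate}
\item For every $\epsilon>0$,
\[
\lim_{g\to\infty}\P_g\left[\,|\beta_i(S)-\widehat\beta_i(S)|\le(\log g)^C\binom ri\ \text{ for all }1\le i\le r\text{ with }\left|\frac ir-\frac1\phi\right|\ge\epsilon\right]=1.
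\]
\item We have
\[
\lim_{g\to\infty}\P_g\left[\,|\beta_i(S)-\widehat\beta_i(S)|\le g^{1-c}\binom ri\ \text{ for all }1\le i\le r\right]=1.
\]
\end{enumerate}
\end{thm}

In the range of part (1), $\widehat\beta_i$ has order $g\binom ri$, so the relative error is $O((\log g)^C/g)$. Only the logarithmic factor can be improved. Indeed, if $F<2m$, $2m-1\in S$ and $s\ge 1$, then $2m-1$ and the $s$ elements of the Ap\'ery set above $2m$ all give socle elements of $\K[S]/(T^m)$. Hence $\beta_r\ge s+1=\widehat\beta_r+1$. There are at least a constant times $\phi^g$ such semigroups in $\SS_g$.

Two things are left open. We give only an upper bound for $\beta_i$ when $i/r\to1/\phi$, and we do not prove Theorem \ref{thm:sharp} in positive characteristic.

\subsection{Numerical Semigroups Ordered by Frobenius Number}

Let $\P^{\mathrm{Fr}}_F$ be the uniform distribution on the numerical semigroups with Frobenius number $F$. Backelin proved the counterpart of Proposition \ref{prop:singhal}.

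\begin{proposition}\cite[Proposition 2]{Backelin}\label{prop:backelin}
For every $\epsilon>0$ there is a $K$ such that $\P^{\mathrm{Fr}}_F[|F-2m(S)|>K]<\epsilon$ for all $F$.
\end{proposition}

Bras-Amor\'os, Kaplan and Singhal found the limit shape of a random semigroup in both orderings \cite{BKS}. Our proofs also treat the two orderings together.

\begin{thm}\label{thm:frob}
Theorems \ref{thm:main} and \ref{thm:sharp} remain true if $\P_g$, $g$ and $1/\phi$ are replaced by $\P^{\mathrm{Fr}}_F$, $F$ and $1/2$.
\end{thm}

\subsection{Outline of the Paper}

In Section \ref{sec:koszul} we express the Betti numbers through the ranks of Koszul differentials, and show that it is enough to estimate one or two of these ranks. In Section \ref{sec:random} we pass from random semigroups to random sets. There we deduce the theorems above from two rank estimates, Propositions \ref{prop:anyfield} and \ref{prop:charzero}.

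Section \ref{sec:simplex} reduces these estimates to a question about cycles supported on a random set of faces of a simplex. The complexes that arise are relatives of the random complexes of Linial and Meshulam \cite{LM} and of the sum complexes of Linial, Meshulam and Rosenthal \cite{LMR}, but their dimension is proportional to the number of vertices. In Section \ref{sec:anyfield} we prove Proposition \ref{prop:anyfield}, using the method by which Kudekar, Kumar, Mondelli, Pfister, \c{S}a\c{s}o\u{g}lu and Urbanke showed that Reed--Muller codes achieve capacity \cite{RM}. In Section \ref{sec:charzero} we prove Proposition \ref{prop:charzero} by the trace method of F\"uredi and Koml\'os \cite{FK}.

\section{The Koszul complex of the Ap\'ery set}\label{sec:koszul}

Let $S\ne\N_0$ be a numerical semigroup, and let $\Ap=\{w\in S: w-m\notin S\}$ be its Ap\'ery set. This set has $m$ elements, the largest being $F+m$. Write
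\[
\Ap=\{0\}\sqcup V\sqcup W,\qquad V=\A(S)\setminus\{m\},
\]
so that $|V|=r$ and $|W|=s$. Put
\[
\kappa=\kappa(S)=\max(F-2m,0),\qquad c_i=\min\left(\binom ri,\binom r{i-1}\right).
\]

Since $T^m$ is a nonzerodivisor, $\beta_i(S)$ is the dimension of the $i$th homology of the Koszul complex $C_\bullet$ of $\K[S]/(T^m)$ on the elements $T^x$ with $x\in V$. The space $C_i$ has a basis of symbols $[I,w]$ with $I\subseteq V$, $|I|=i$ and $w\in\Ap$. After choosing any ordering of $V$, the differential is
\[
d[I,w]=\sum_{x\in I}(-1)^{\#\{y\in I\,:\,y\text{ precedes }x\}}\,[I\setminus\{x\},w+x],
\]
where a symbol is zero if its second entry is not in $\Ap$. Let $C_i^+$ be the span of the symbols with $w\neq0$, and let $\rho_i$ be the rank of $d$ on $C_i^+$. In particular $\rho_{r+1}=0$.

\begin{lemma}\label{lem:formula}
For $1\le i\le r$ we have
\[
\beta_i=(u_i-\rho_i)+(v_{i+1}-\rho_{i+1})\qquad\text{and}\qquad\rho_i\le\min(u_i,v_i)+\kappa c_i.
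\]
\end{lemma}
\begin{proof}
The map $d$ sends the span of the symbols $[I,0]$ injectively into the span of the symbols with second entry in $V$. It sends $C_i^+$ into the span of those with second entry in $W$. So $d$ has rank $\binom ri+\rho_i$ on $C_i$, and $\rho_i\le v_i$. The formula for $\beta_i$ follows from $\dim C_i=(1+r+s)\binom ri$ and the identity $u_i=r\binom ri-\binom r{i+1}$.

On the span of the $[I,w]$ with $w\in V$, the map $d$ kills the $\binom r{i+1}$ independent elements $d[I',0]$ with $|I'|=i+1$. Its rank there is at most $u_i$. If $w\in W$, $x\in V$ and $w+x\in\Ap$, then $2m<w<F$ and $3m<w+x\le F+m$. This leaves at most $\kappa$ values of $w$ and at most $\kappa$ values of $w+x$. So $d$ has rank at most $\kappa c_i$ on the span of the $[I,w]$ with $w\in W$.
\end{proof}

It remains to bound $\rho_i$ from below. For $1\le i\le r$ we measure the failure of injectivity and of surjectivity by
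\[
\Delta_i^+=r-\rho_i\Big/\binom ri,\qquad\Delta_i^-=s-\rho_i\Big/\binom r{i-1}.
\]

\begin{lemma}\label{lem:monotone}
The sequence $\Delta_i^+$ is nonincreasing and the sequence $\Delta_i^-$ is nondecreasing.
\end{lemma}
\begin{proof}
This is the local LYM inequality applied to an initial module. For $x\in V$, let $\iota_x$ be the contraction that sends $[I,w]$ to $\pm[I\setminus\{x\},w]$ if $x\in I$, with the sign used above, and to $0$ otherwise. Suppose that subspaces $N_i\subseteq C_i$ satisfy $\iota_xN_i\subseteq N_{i-1}$ for all $x$. Order the symbols first by $w$ and then by $\sum_{x\in I}2^x$. If $[I,w]$ is the leading symbol of $\xi\in N_i$ and $x\in I$, then $[I\setminus\{x\},w]$ is the leading symbol of $\iota_x\xi$. Counting such pairs gives
\[
i\dim N_i\le(r-i+1)\dim N_{i-1}.
\]
In other words, $\dim N_i/\binom ri$ is nonincreasing.

Since $\iota_xd=-d\iota_x$, we may take $N_i=C_i^+\cap\ker d$ or $N_i=d(C_{i+1}^+)$. The ratio is $s+\Delta_i^+$ in the first case and $s-\Delta_{i+1}^-$ in the second.
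\end{proof}

\begin{proposition}\label{prop:oneindex}
Let $k$ be an integer with $\frac13(r+1)\le k\le\frac23(r+1)$, and let $E\ge\kappa$. The inequality
\[
|\beta_i-\widehat\beta_i|\le4E\binom ri
\]
holds
\begin{enumerate}
\item for $k\le i\le r$, if $\Delta_k^+\le E$;
\item for $1\le i<k$, if $\Delta_k^-\le E$.
\end{enumerate}
Moreover, $\Delta_k^+\le E$ implies
\begin{equation}\label{eq:switch}
\Delta_k^-\le2E+\left|s-\frac{r(r-k+1)}{k}\right|.
\end{equation}
\end{proposition}
\begin{proof}
Put $\delta_i=\min(u_i,v_i)-\rho_i$, so that $\delta_{r+1}=0$. Lemma \ref{lem:formula} gives $\beta_i-\widehat\beta_i=\delta_i+\delta_{i+1}$ and $\delta_i\ge-Ec_i$. If $\Delta_k^+\le E$ and $k\le i\le r$, then Lemma \ref{lem:monotone} gives
\[
\delta_i\le\Delta_i^+\binom ri\le2Ec_i.
\]
If $\Delta_k^-\le E$ and $1\le i\le k$, then in the same way $\delta_i\le\Delta_i^-\binom r{i-1}\le2Ec_i$. Since $c_i$ and $c_{i+1}$ are at most $\binom ri$, this proves (1) and (2). Finally, $\Delta_k^-=s-\frac{r-k+1}{k}(r-\Delta_k^+)$ and $\frac{r-k+1}k\le2$.
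\end{proof}

\section{Random semigroups and random sets}\label{sec:random}

For the rest of the paper $p$ is either $1/\phi$ or $1/2$, and $q=1-p$. Intervals are intervals of integers. Let $\mu_m$ be the distribution of a random subset of $[1,m-1]$ that contains each element independently with probability $p$. To a semigroup $S$ of multiplicity $m$ we attach the set
\[
B(S)=\{a\in[1,m-1]: m+a\in S\}.
\]

\begin{defn}
A property of numerical semigroups is \emph{$p$-typical} if there are families $\B_m$ of subsets of $[1,m-1]$, with $\mu_m(\B_m)=O(m^{-2})$, such that the property holds for every $S$ of multiplicity $m$ with $\kappa(S)\le\log m$ and $B(S)\notin\B_m$.
\end{defn}

A finite conjunction of $p$-typical properties is $p$-typical. In checking that a property is $p$-typical we may assume that $m$ is large.

\begin{lemma}\label{lem:transfer}
A $(1/\phi)$-typical property has $\P_g$-probability tending to $1$. A $(1/2)$-typical property has $\P_F^{\mathrm{Fr}}$-probability tending to $1$.
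\end{lemma}
\begin{proof}
By Propositions \ref{prop:singhal} and \ref{prop:backelin}, we may fix $K$ and consider only semigroups with $|F-2m|\le K$. At most $2^K$ of them share the same $m$ and the same set $B=B(S)$.

Let $p=1/\phi$, so that $q=\phi^{-2}$. The genus of $S$ is $g=2(m-1)-|B|+h$, where $h\in[0,K]$ counts the gaps above $2m$. Therefore $m\ge(g-K)/2$ and
\[
\mu_m(\{B\})=\phi^{-|B|-2(m-1-|B|)}\ge\phi^{-g}.
\]
For large $g$, the number of these semigroups in $\SS_g$ that fail the property is thus at most
\[
2^K\phi^g\sum_{m\ge(g-K)/2}\mu_m(\B_m)=O(\phi^g/g).
\]
Now apply Theorem \ref{thm:zhai}.

For $p=1/2$, the corresponding number is at most $2^K\sum_{|F-2m|\le K}2^{m-1}\mu_m(\B_m)=O(2^{F/2}/F^2)$. Every subset of $(F/2,F)$ gives a semigroup with Frobenius number $F$, so there are at least $2^{\lfloor(F-1)/2\rfloor}$ of these.
\end{proof}

\begin{lemma}\label{lem:basic}
It is $p$-typical that $0\le r-|B(S)|\le2\log^2m$ and $|r-pm|\le m^{2/3}$.
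\end{lemma}
\begin{proof}
Let $B=B(S)$. The elements of $m+B$ are minimal generators. Any other element of $V$ either lies in $(3m,F+m]$, or equals $2m+a$ with $a\in[1,m-1]\setminus(B+B)$. For each $a$, the $\mu_m$-probability that $a\notin B+B$ is at most $(1-p^2)^{\lfloor(a-1)/2\rfloor}$. So with probability $1-O(m^{-2})$, the set $B+B$ contains all $a$ with $\log^2m\le a<m$. This gives the first statement. The second then follows from Hoeffding's inequality \cite{Hoeffding} for $|B|$.
\end{proof}

We can now state the two rank estimates. They are proved in Sections \ref{sec:anyfield} and \ref{sec:charzero}.

\begin{proposition}\label{prop:anyfield}
Let $\K$ be any field and let $\delta>0$. It is $p$-typical that $\Delta^+_{\lfloor pr\rfloor}\le\delta m$.
\end{proposition}

\begin{proposition}\label{prop:charzero}
There is an absolute constant $C\ge10$ with the following property. Let $\K$ have characteristic zero, and let $\eta=\eta(m)$ be any function with values in $(0,\frac1{30}]$. Put $k^+=\lceil(p+\eta)r\rceil$ and $k^-=\lfloor(p-\eta)r\rfloor$. It is $p$-typical that
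\[
\max(\Delta_{k^+}^+,\Delta_{k^-}^-)\le(\eta^{-1}\log m)^C.
\]
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:sharp} and \ref{thm:frob}]
Since $m\le g+1$ and $m\le F+1$, Lemma \ref{lem:transfer} shows that it suffices to prove that the inequalities are $p$-typical, with $m$ in place of $g$ or $F$. We may assume the conclusion of Lemma \ref{lem:basic}. It implies that
\begin{equation}\label{eq:balance}
\left|s-\frac{r(r-k+1)}k\right|=O\big(|k-pr|+m^{2/3}\big)
\end{equation}
for $k$ in the range of Proposition \ref{prop:oneindex}.

Take $k=\lfloor pr\rfloor$. Proposition \ref{prop:anyfield}, together with \eqref{eq:switch} and \eqref{eq:balance}, makes both $\Delta_k^+$ and $\Delta_k^-$ at most $3\delta m$. Proposition \ref{prop:oneindex} then gives $|\beta_i-\widehat\beta_i|\le12\delta m\binom ri$ for all $i$. This is the estimate of Theorem \ref{thm:main}.

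For Theorem \ref{thm:sharp}(1), we may assume $\epsilon\le\frac1{30}$. Apply Proposition \ref{prop:charzero} with $\eta=\epsilon/2$. Then use Proposition \ref{prop:oneindex}(1) at $k^+$ and Proposition \ref{prop:oneindex}(2) at $k^-$. For large $m$ the error is at most $(\log m)^{C+1}\binom ri$.

For Theorem \ref{thm:sharp}(2), take $\eta=\min(\frac1{30},m^{-1/(2C)})$ and $k=k^+$. Then $\Delta_k^+=O(m^{1/2}(\log m)^C)$, and \eqref{eq:switch} and \eqref{eq:balance} give $\Delta_k^-=O(m^{1-1/(2C)})$. Proposition \ref{prop:oneindex} gives the result with $c=1/(3C)$.
\end{proof}

\begin{proof}[Proof that Theorem \ref{thm:main} implies Corollaries \ref{cor:explicit} and \ref{cor:gauss}]
From the definitions,
\[
\frac{\widehat\beta_i}{\binom ri}=\frac i{i+1}\max\left(e-\frac{s(i+1)}{r-i+1},0\right)+\max\left(s-\frac{e(r-i)}{i+2},0\right).
\]
By Theorem \ref{thm:KS}, we may assume that $e/g\to1/\sqrt5$ and $s/g\to1/(\sqrt5\phi)$. Write $x=i/r$. For large $g$, the first term vanishes when $x\ge2/3$ and the second vanishes when $x\le1/2$. On the remaining ranges, the two terms divided by $g$ differ by $o(1)$, uniformly in $i$, from
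\[
\frac i{i+1}\max\left(\frac{1-\phi x}{\sqrt5(1-x)},0\right)\qquad\text{and}\qquad\frac i{i+1}\max\left(\frac{\phi x-1}{\sqrt5\,x},0\right).
\]
This proves Corollary \ref{cor:explicit}. Its case $i=1$ gives Corollary \ref{cor:gauss}(1). Parts (2) and (3) follow from the de Moivre--Laplace theorem, since $\psi$ is continuous and $\psi(1/2)=1/(\sqrt5\phi^2)$.
\end{proof}

\section{Reduction to a simplex}\label{sec:simplex}

Let $L$ be a positive integer and write $[L]=[1,L]$. Let $\partial_j$ be the boundary matrix of the simplex on $[L]$. Its columns are indexed by the $j$-element subsets of $[L]$, and its rows by the $(j-1)$-element subsets. For $0\le j\le L$ it has rank $\frac jL\binom Lj$ over every field.

A \emph{coloring} $\omega$ assigns a bit $\omega_J$ to each $J\subseteq[L]$. We use the following notation.
\begin{itemize}
\item $z_j(\omega)$ is the dimension of the space of vectors in $\ker\partial_j$ supported on $\{J:\omega_J=1\}$.
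\item $\partial_j(\omega)$ is the submatrix of $\partial_j$ formed by the columns colored $1$ and the rows colored $0$.
\item $\nu_j(\omega)=\dim\ker\partial_j(\omega)/\binom Lj$, a number between $0$ and $1$.
\item $\bar\omega$ is the coloring given by $\bar\omega_J=1-\omega_{[L]\setminus J}$.
\end{itemize}

If $\xi\in\ker\partial_j(\omega)$, then $\partial_j\xi$ is a cycle supported on sets colored $1$. Hence for $1\le j\le L$,
\begin{equation}\label{eq:cycles}
\binom Lj\nu_j(\omega)\le z_j(\omega)+z_{j-1}(\omega).
\end{equation}
Taking complements identifies the transpose of $\partial_{j+1}$ with $\partial_{L-j}$, up to the signs of rows and columns. Hence for $0\le j\le L$,
\begin{equation}\label{eq:dual}
\dim\operatorname{coker}\partial_{j+1}(\omega)=\binom Lj\nu_{L-j}(\bar\omega).
\end{equation}

Given $B\subseteq[1,m-1]$ and positive integers $a_1,\dots,a_L$, put $a(J)=\sum_{l\in J}a_l$. For each integer $n$, define a coloring $\omega^n$ by
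\[
\omega^n_J=1\iff n-a(J)\in B.
\]
Finally, let $\pi_k(j)=\binom Lj\binom{r-L}{k-j}/\binom rk$ be the hypergeometric distribution. Hoeffding's inequality for sampling without replacement \cite[Section 6]{Hoeffding} gives
\begin{equation}\label{eq:tail}
\sum_{|j/L-k/r|\ge\lambda}\pi_k(j)\le2\exp(-2\lambda^2L).
\end{equation}

\begin{proposition}\label{prop:reduction}
Let $a_1,\dots,a_L$ be distinct elements of $B=B(S)$. Let $H$ be an integer that is at least $a([L])$, $\kappa$ and $r-|B|$. For $1\le k\le r$ we have
\begin{align*}
\Delta_k^+&\le3H+\sum_{j=0}^L\pi_k(j)\sum_{2H<n<m}\nu_j(\omega^n),\\
\Delta_k^-&\le2H+\sum_{j=0}^L\pi_{k-1}(j)\sum_{2H<n<m}\nu_{L-j}(\bar\omega^n).
\end{align*}
\end{proposition}
\begin{proof}
Order $V$ so that it begins with $m+a_1,\dots,m+a_L$, and let $V'$ be the rest of $V$. Every $I\subseteq V$ has the form $I'\cup\{m+a_l:l\in J\}$ for unique $I'\subseteq V'$ and $J\subseteq[L]$. We choose a submatrix of $d\colon C_k^+\to C_{k-1}$ as follows. For each $I$, and each $n$ with $2H<n<m$,
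\begin{itemize}
\item if $|I|=k$ and $\omega_J^n=1$, choose the column $[I,m+n-a(J)]$;
\item if $|I|=k-1$ and $\omega_J^n=0$, choose the row $[I,2m+n-a(J)]$.
\end{itemize}
The rows are indeed basis symbols. We have $\kappa<n-a(J)<m$, so $2m+n-a(J)$ lies in $S$, while $m+n-a(J)$ does not.

A term of $d$ either removes an element of $I'$, or removes an element of $J$ and preserves both $I'$ and $n$. So our submatrix is block triangular with respect to $|I'|$. Its diagonal part is the direct sum of the matrices $\partial_j(\omega^n)$, each taken $\binom{r-L}{k-j}$ times. It follows that
\[
\rho_k\ge\sum_{j}\binom{r-L}{k-j}\sum_{2H<n<m}\operatorname{rank}\partial_j(\omega^n).
\]

For fixed $J$, the numbers $n-a(J)$ cover all but at most $2H$ elements of $[1,m-1]$. Thus each $I$ of size $k$ contributes at least $|B|-2H\ge r-3H$ columns. Each $I$ of size $k-1$ contributes at least $m-1-|B|-2H\ge s-2H$ rows. Writing each rank as the number of columns minus the dimension of the kernel gives the first inequality. Writing it as the number of rows minus the dimension of the cokernel, and using \eqref{eq:dual}, gives the second.
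\end{proof}

\section{Betti numbers over an arbitrary field}\label{sec:anyfield}

This section proves Proposition \ref{prop:anyfield}. We will choose the $a_l$ with distinct subset sums, which makes the bits of each $\omega^n$ independent. We therefore begin with independent colorings.

Consider an increasing event that depends on finitely many independent bits, each equal to $1$ with probability $\tau\in(0,1)$. Let $\alpha(\tau)$ be its probability, and let $I_x(\tau)$ be the probability that the bit $x$ is pivotal. The Margulis--Russo formula says that $\alpha'=\sum_xI_x$. We also use an inequality of Talagrand.

\begin{thm}\cite[Corollary 1.2]{Talagrand}\label{thm:talagrand}
There is an absolute constant $c_0>0$ such that every nonconstant increasing event satisfies
\[
\alpha'\ge c_0\,\alpha(1-\alpha)\log\frac1{\max_xI_x}.
\]
\end{thm}

\begin{lemma}\label{lem:capacity}
Fix $0<\delta<1/2$. The following holds for all sufficiently large odd $L$, all $0<j<L$, and every field. If the bits of $\omega$ are independent and equal to $1$ with probability $p$, then
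\[
\E[z_j(\omega)]\le\left(\max\left(p-\frac jL,0\right)+3\delta\right)\binom Lj.
\]
\end{lemma}
\begin{proof}
Let the bits equal $1$ with probability $\tau$. Fix a $j$-element set $J$. Let $\alpha(\tau)$ be the probability that column $J$ of $\partial_j$ lies in the span of the other columns colored $1$. By symmetry this does not depend on $J$. Coloring $J$ with $1$ rather than $0$ raises $z_j$ by one exactly on this event, so
\[
\frac{d}{d\tau}\E[z_j]=\binom Lj\alpha(\tau).
\]
The value of the rank of $\partial_j$ now gives
\begin{equation}\label{eq:area}
\int_0^1\alpha(\tau)\,d\tau=1-\frac jL.
\end{equation}

The event is increasing and is invariant under the stabilizer of $J$ in the symmetric group. The orbits of this stabilizer on the other $j$-element sets have sizes $\binom jb\binom{L-j}b$ with $1\le b\le\min(j,L-j)$. As $L$ is odd, each orbit has size greater than $L/2$. Therefore $\alpha'\ge\frac L2\max_xI_x$.

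If $\max_xI_x\ge L^{-1/2}$, this gives $\alpha'\ge\sqrt L/2$. Otherwise we apply Theorem \ref{thm:talagrand}. In both cases $\alpha'\ge c_1\alpha(1-\alpha)\log L$ for an absolute constant $c_1>0$. So for large $L$, the inequality $\alpha(\tau)\ge\delta$ implies $\alpha(\tau')\ge1-\delta$ for all $\tau'\in[\tau+\delta,1]$.

Since $\alpha(1)=1$, there is a least $\tau_0$ with $\alpha(\tau_0)\ge\delta$. By \eqref{eq:area},
\[
1-\frac jL\ge(1-\delta)(1-\tau_0-\delta)\ge1-\tau_0-2\delta,
\]
so $\tau_0\ge j/L-2\delta$. The lemma follows from $\int_0^p\alpha\le\delta+\max(p-\tau_0,0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:anyfield}]
It suffices to prove the bound $20\delta m$ for $\delta\le\frac1{50}$. Fix an odd $L\ge1/\delta$ for which Lemma \ref{lem:capacity} holds and $2\exp(-2\delta^2L)\le\delta$. Put $H=\lceil L\sqrt m\rceil$, and let $B$ have distribution $\mu_m$.

Fix positive integers $a_1,\dots,a_L\le\sqrt m$ with distinct subset sums, and fix $j$ with $|j/L-p|\le2\delta$. Then $\binom L{j-1}\le2\binom Lj$. For $2H<n<m$ the bits of $\omega^n$ are independent, so \eqref{eq:cycles} and Lemma \ref{lem:capacity} give
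\[
\E[\nu_j(\omega^n)]\le5\delta+2\cdot6\delta=17\delta.
\]
Adding or removing one element of $B$ changes at most $2^L$ of the colorings $\omega^n$. By the bounded differences inequality \cite{McDiarmid},
\begin{equation}\label{eq:good}
\sum_{2H<n<m}\nu_j(\omega^n)\le18\delta m
\end{equation}
except with probability at most $\exp(-2\delta^2m/4^L)$. There are only polynomially many choices of $a_1,\dots,a_L$ and $j$. So with probability $1-O(m^{-2})$, inequality \eqref{eq:good} holds for all of them.

With probability $1-O(m^{-2})$, the set $B$ also has at least $3^L$ elements that are at most $\sqrt m$. Among these we can choose $a_1,\dots,a_L$ with distinct subset sums, since $l$ chosen elements exclude at most $3^l$ values for the next one. Now apply Proposition \ref{prop:reduction} with $k=\lfloor pr\rfloor$; Lemma \ref{lem:basic} shows that $H$ is large enough. By \eqref{eq:tail}, the indices $j$ with $|j/L-p|>2\delta$ have total weight at most $\delta$. For large $m$ we obtain
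\[
\Delta_k^+\le3H+\delta m+18\delta m\le20\delta m.\qedhere
\]
\end{proof}

\section{Betti numbers in characteristic zero}\label{sec:charzero}

Distinct subset sums force $L=O(\log m)$, and this is too small to prove Proposition \ref{prop:charzero}. We now choose many more $a_l$, at random, and keep track of the coincidences among their sums.

\begin{proposition}\label{prop:walks}
There is an absolute integer constant $C_0\ge1$ with the following property. Let $\ell\ge2$ and $L\ge\ell^{C_0}$ be integers. Let $\frac13\le\tau\le\frac23$, $\eta>0$ and $(\tau+\eta)L\le j\le L$. Let $a_1,\dots,a_L$ be independent random integers, none of which takes any one value with probability greater than $L^{-3}$. Given these, attach to each integer an independent bit that equals $1$ with probability $\tau$, and let $\omega_J$ be the bit attached to $a(J)$. If $\K$ has characteristic zero, then
\[
\E[z_j(\omega)]\le L\exp(-\eta\ell)\binom Lj.
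\]
\end{proposition}

We first deduce the rank estimate, and then return to Proposition \ref{prop:walks}.

\begin{proof}[Proof of Proposition \ref{prop:charzero}]
Put
\[
C=10C_0,\qquad\Lambda=\eta^{-1}\log m,\qquad\ell=\lceil\Lambda^2\rceil,\qquad L=\ell^{C_0},\qquad H=3L^4.
\]
For large $m$ we have $2\log^2m\le H\le\Lambda^{9C_0}$. There is nothing to prove if $\Lambda^C\ge m$, so we assume $\Lambda^C<m$.

Let $B$ have distribution $\mu_m$. With probability $1-O(m^{-2})$, the set $B_0=B\cap[1,3L^3]$ has at least $L^3$ elements. Condition on such a $B_0$, and choose $a_1,\dots,a_L$ independently and uniformly from it. Then $a([L])\le H$. For $2H<n<m$, the numbers $n-a(J)$ exceed $H$, so their membership in $B$ is independent of $B_0$ and of the $a_l$. Hence $\omega^n$ is distributed as in Proposition \ref{prop:walks} with $\tau=p$, and $\bar\omega^n$ is distributed as there with $\tau=q$. Define
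\[
Z=\sum_{2H<n<m}\left(\sum_{j\ge(p+\eta/4)L}\frac{z_j(\omega^n)}{\binom Lj}+\sum_{j\ge(q+\eta/4)L}\frac{z_j(\bar\omega^n)}{\binom Lj}\right),
\]
where $j\le L$ in both inner sums. Since $\eta\ell\ge\log^2m$ and $L\le m$, for large $m$ we have
\[
\E[Z]\le2mL^2\exp(-\eta\ell/4)\le m^{-3}.
\]
By Markov's inequality, for all $B$ outside a family of probability $O(m^{-2})$, the average of $Z$ over the $a_l$ is at most $1/m$. The $a_l$ fail to be distinct with probability at most $1/L$. So for each such $B$ we can choose distinct $a_1,\dots,a_L\in B$ with $Z\le1$.

We have $\eta L\ge4$ and $\binom L{j-1}\le L\binom Lj$. Thus \eqref{eq:cycles} gives
\begin{align*}
\sum_{2H<n<m}\nu_j(\omega^n)&\le L+1&&\text{if }j\ge(p+\eta/2)L,\\
\sum_{2H<n<m}\nu_{L-j}(\bar\omega^n)&\le L+1&&\text{if }j\le(p-\eta/2)L.
\end{align*}
By \eqref{eq:tail}, the other values of $j$ have weight at most $2\exp(-\eta^2L/2)\le1/m$ under $\pi_{k^+}$ and $\pi_{k^--1}$, respectively. Proposition \ref{prop:reduction} and Lemma \ref{lem:basic} now show that $\Delta^+_{k^+}$ and $\Delta^-_{k^-}$ are at most $3H+L+2\le\Lambda^C$.
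\end{proof}

\subsection{The proof of Proposition \ref{prop:walks}}

The matrices have integer entries, so we may take $\K=\R$. We bound $z_j$ by a sum over closed walks, describe the walks that contribute, and then count them. All implied constants are absolute.

\medskip\noindent\textbf{A sum over closed walks.}
Call two $j$-element sets \emph{adjacent} if they differ by exchanging one element. Then $\partial_j^{\mathsf T}\partial_j=j\operatorname{Id}+A$, where $A$ has entries $\pm1$ at adjacent pairs and $0$ elsewhere.

Put $\sigma=\tau/(1-\tau)\in[\frac12,2]$. Let $y(J)=1$ if $\omega_J=1$, and $y(J)=-\sigma$ otherwise. Then $y(J)$ has mean $0$ and second moment $\sigma$, and $|y(J)|\le2$. The hypothesis on $j$ gives
\begin{equation}\label{eq:contract}
\frac{\sigma(L-j)}{j}\le\frac{\tau}{\tau+\eta}\le\exp(-\eta).
\end{equation}

Let $Y$ be the diagonal matrix with entries $y(J)$. A cycle $\xi$ supported on sets colored $1$ satisfies $A\xi=-j\xi$ and $Y\xi=\xi$. So it is fixed by $(-YA/j)^\ell Y$. Therefore $z_j(\omega)$ is at most the sum of the squares of the entries of this matrix, that is,
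\begin{equation}\label{eq:trace}
z_j(\omega)\le j^{-2\ell}\sum\pm\,y(J_\ell)\prod_{k=0}^{2\ell}y(J_k).
\end{equation}
The sum runs over the closed walks $J_0,J_1,\dots,J_{2\ell}=J_0$ in which consecutive sets are adjacent. The signs depend only on the walk.

Given $a=(a_1,\dots,a_L)$, divide the times $0,\dots,2\ell$ into \emph{classes} according to the value of $a(J_k)$. The average over the bits of a term of \eqref{eq:trace} is zero unless every class other than $\{\ell\}$ has at least two elements. In that case there are $\ell+1-h$ classes for some $h\ge0$, and the average has absolute value at most
\begin{equation}\label{eq:weight}
\sigma^{\ell+1-h}\,4^h.
\end{equation}
A \emph{configuration} is a closed walk together with a partition of the times that has this property and arises from some integer vector $a$. From now on we fix $J_0$.

\medskip\noindent\textbf{Types of steps.}
Fix a configuration. Step $k$ leads from $J_{k-1}$ to $J_k$, and the two elements it exchanges are its \emph{letters}. Let $x_k\in\Q^L$ be the indicator vector of $J_k$. Let $R_k$ be the span of the differences $x_u-x_{u'}$, where $u,u'\le k$ lie in the same class. There are four types of steps.
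\begin{itemize}
\item Suppose that $k$ is the first time in its class. Step $k$ is \emph{fresh} if neither of its letters was used earlier, and \emph{stale} otherwise.
\item Suppose that $k$ is not the first time in its class. Step $k$ is \emph{forced} if $R_k=R_{k-1}$, and \emph{accidental} otherwise.
\end{itemize}
Let $h'$ be the number of stale steps and $f$ the number of accidental steps, and put $\chi=h+h'+f$. There are $\ell-h-h'$ fresh steps, and $\dim R_{2\ell}=f$. Any $a$ that produces the partition is orthogonal to $R_{2\ell}$. Conditioning on all but $f$ suitable coordinates of $a$, we see that the partition occurs with probability at most $L^{-3f}$.

Say that a linear functional $\lambda$ is \emph{consistent up to time $k$} if $\lambda(x_u)=\lambda(x_{u'})$ whenever $u,u'\le k$ lie in the same class. This says that $\lambda$ vanishes on $R_k$. Hence
\begin{equation}\label{eq:consistent}
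\text{a functional can lose consistency only at an accidental step.}
\end{equation}
Applying this to coordinate functionals shows that both letters of a forced step were used earlier. Also, the class reached by a forced step $k$ is determined by its letters and the previous steps. Indeed, earlier times whose vectors agree modulo $R_{k-1}$ have the same value of $a(J)$, and so lie in one class.

Call a fresh step \emph{clean} if each of its letters is used exactly twice in the walk, the second time in a forced step. The walk is closed, so every letter that is used is used at least twice. There are $4\ell$ uses in all, and the fresh steps have $2(\ell-h-h')$ distinct letters. So at most $4(h+h')$ of these letters are used more than twice. At most $2(h'+f)$ of them have their second use in a stale or accidental step. We conclude that there are at least $\ell-7\chi$ clean steps.

\medskip\noindent\textbf{Claim 1:} \emph{The two letters of a clean step $k$ are reused in a single step $k^*$, which undoes the exchange. The times $k^*-1$ and $k^*$ lie in different classes.}

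The sum of the two corresponding coordinates is constant until one of the letters is reused. That step is forced, so by \eqref{eq:consistent} it also preserves the sum. It must therefore use both letters. It changes $a(J)$ by the negative of the change at step $k$, and that change is nonzero because $k$ begins a class. This proves Claim 1.

We call $k^*$ the \emph{return} of $k$. At most $14\chi$ steps are neither clean nor returns, and we call these \emph{irregular}. For a clean step $k$, let $\lambda_k$ be the coordinate functional of the letter inserted at step $k$. It equals $1$ at the times $k,\dots,k^*-1$ and $0$ at all other times.

\medskip\noindent\textbf{Claim 2:} \emph{At most $f+1$ clean steps are immediately followed by a return.}

Suppose that $k$ is clean and $k+1$ is a return. The functional $\lambda_k$ is consistent up to time $k$, and hence up to time $k+1$. By Claim 1, the time $k+1$ belongs to the class of a time before $k$. So $\lambda_k(x_{k+1})=0$, and $\lambda_k$ is nonzero only at time $k$. Unless $k=\ell$, the class of $k$ contains a second time. The step at the second time destroys the consistency of $\lambda_k$, so it is accidental. Different values of $k$ begin different classes, and so give different accidental steps. This proves Claim 2.

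\medskip\noindent\textbf{Claim 3:} \emph{Suppose that $k$ and $k+1$ are clean and that step $(k+1)^*+1$ is a return. Then $k^*=(k+1)^*+1$, with at most $f$ exceptional values of $k$.}

Let $\lambda=\lambda_k-\lambda_{k+1}$ and $k'=\min(k^*,(k+1)^*)$. Before time $k'$, the functional $\lambda$ equals $1$ at time $k$ and $0$ at all other times. If the class of $k$ has a second time before $k'$, then the step at that time is accidental. This happens for at most $f$ values of $k$.

For the other values of $k$, the functional $\lambda$ is consistent up to time $k'-1$, and so up to time $k'$. If $k'=k^*$, then $\lambda(x_{k'})=-1$, which is impossible since this value has not occurred before. Thus $k'=(k+1)^*$ and $\lambda(x_{k'})=1$, so $k'$ lies in the class of $k$. Suppose that the return $k'+1$ is not $k^*$. Then $\lambda(x_{k'+1})=1$, and by consistency $k'+1$ also lies in the class of $k$. This contradicts Claim 1, and proves Claim 3.

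\medskip\noindent\textbf{Counting configurations.}
Fix $h$, $h'$ and $f$. The \emph{shape} of a configuration records the type of each step, which steps are clean, and the map $k\mapsto k^*$.

By Claim 2, the clean steps form $O(\chi+1)$ intervals of time. Since there are at most $14\chi$ irregular steps, the returns also form $O(\chi+1)$ intervals. By Claim 3, the rule $k^*=(k+1)^*+1$ then applies to all but $O(\chi+1)$ clean steps $k$. So a shape is determined by $O(\chi+1)$ integers in $[0,2\ell]$, and there are at most $\ell^{O(\chi+1)}$ shapes.

Given the shape, we build the configuration one step at a time. The number of choices for a step, including the class it reaches, is at most
\begin{itemize}
\item $j(L-j)$ for a fresh step,
\item $4\ell L$ for a stale step,
\item $2\ell L^2$ for an accidental step,
\item $1$ for a return,
\item $(4\ell)^2$ for any other forced step.
\end{itemize}
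Only $O(\chi)$ steps are of the last kind. The number of configurations is therefore at most
\[
\ell^{O(\chi+1)}\big(j(L-j)\big)^{\ell-h-h'}L^{h'+2f}.
\]

We multiply this by the probability bound $L^{-3f}$, the weight \eqref{eq:weight}, and $j^{-2\ell}$. Using \eqref{eq:contract}, $j\ge L/3$ and $\ell\ge2$, we find that these configurations contribute at most
\[
\ell^{O(\chi+1)}\left(\frac{\sigma(L-j)}j\right)^{\ell-h-h'}j^{-2h-2h'}L^{h'-f}\le\ell^{C_1(\chi+1)}L^{-\chi}\exp(-\eta\ell)
\]
to the expectation of \eqref{eq:trace}, for an absolute integer constant $C_1$. Take $C_0=C_1+3$. Summing over $h,h',f\ge0$ gives at most $8\ell^{C_1}\exp(-\eta\ell)\le L\exp(-\eta\ell)$. There are $\binom Lj$ choices of $J_0$, and Proposition \ref{prop:walks} follows.\qed

\end{document}
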